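# Explicit Integrals and Spectral Relations for the Deformed Elliptic Calogero–Moser Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The additional quantum integrals of the elliptic Calogero–Moser problem of type $A_n(m)$ are given by one residue formula, for all $n$ and all positive integers $m$. The algebraic relations between them are found. For three particles the relations are written out for every $m$.

---

Recall that a Schrödinger operator in $r$ variables is *integrable* if it belongs to a commuting family of $r$ differential operators with constant, algebraically independent highest symbols. It is *algebraically integrable* [1, 2] if the family can be enlarged by one more commuting operator whose highest symbol is constant and separates the points of a generic common level set of the first $r$ symbols. The algebraic relations in the enlarged family are called *spectral*.

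For elliptic potentials in several variables the additional integrals are usually known only to exist. We find these integrals, and their spectral relations, for the operator
$$
L=-\sum_{j=1}^n\partial_j^2-m\partial_0^2+2m\nu\sum_{1\le i<j\le n}\wp(x_i-x_j)+2\nu\sum_{j=1}^n\wp(x_j-x_0),\qquad \nu=m+1. \tag{1}
$$
Here $n\ge2$ and $\partial_a=\partial/\partial x_a$. The Weierstrass functions $\wp,\zeta,\sigma$ belong to a lattice $\Lambda$. We put $\mathcal E=\mathbb C/\Lambda$ and $P=\partial_0+\dots+\partial_n$.

The operator (1) is due to Chalykh, Feigin and Veselov [3]. For $n=m=2$, Khodarinova and Prikhodsky [4] proved its algebraic integrability by constructing, with the aid of a computer, an integral $L_{13}$ of order six. They had obtained the spectral relations for $n=2$, $m=1$ in [5], and they left the deformed case open.

Chalykh, Etingof and Oblomkov [6] then proved algebraic integrability for $n=2$ and every integer $m$. Khodarinova [7] constructed $n+1$ commuting integrals for all $n$ and $m$, and so extended the result of [6] to all $n$. These proofs rest on a criterion from differential Galois theory [8] and do not produce the additional integrals. To our knowledge, neither these integrals nor the spectral relations have been found for general $n$ and $m$.

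Let $m$ be a positive integer, $N=mn+1$ and $d=N-m$. For $x=(x_1,\dots,x_n)$ and $y=x+t$ put
$$
K=\left(\frac{\prod_{i<j}\sigma(x_i-x_j)\,\sigma(y_j-y_i)}{\prod_{i,j}\sigma(y_j-x_i)}\right)^{\nu},\qquad
\rho(z)=\sum_j\bigl(\zeta(z-x_j)-\zeta(z-y_j)\bigr). \tag{2}
$$
For $i=1,\dots,n$, substitute $t_i=w-\sum_{j\ne i}t_j$ and define
$$
Q_i(w)\psi=\frac{(m!)^n}{N!}\,\sigma(w)^{\nu}\mathop{\rm Res}_{t_j=0,\ j\ne i}\ \bigl(m\partial_0-\partial_w-\nu\rho(x_0)\bigr)\bigl[K\,\psi(x_0,y)\bigr]. \tag{3}
$$
This is the shift $x_i\mapsto x_i+w$ composed with a differential operator of order $d$. In symbols we write $\xi_j$ for $\partial_j$ $(j\geq1)$ and $\xi_0$ for $m\partial_0$, and we put
$$
F(s)=(\xi_0-s)\prod_{j=1}^n(\xi_j-s)^m=\sum_{k=0}^Ne_k\,(-s)^{N-k}.
$$

**Theorem 1.** *One has $Q_i(w)=\sum_{k\ge0}H_{i,k}w^{k-d}$, where $H_{i,0}=1$ and $H_{i,k}$ is a differential operator of order $k$ with elliptic coefficients. All $H_{i,k}$ commute with $L$ and with each other. For $k\le N$ the operator $H_k=H_{i,k}$ does not depend on $i$. The highest symbols of $H_k$ and $H_{i,N+1+k}$ are, respectively,*
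$$
\frac{(N-k)!}{N!}\,e_k\qquad\text{and}\qquad\frac1{k!\,N!}\int_0^{\xi_i}s^kF(s)\,ds. \tag{4}
$$
*The operators $H_1,L,H_3,\dots,H_{n+1}$, together with the additional integral $\sum_{i}\frac1iH_{i,N+1}$ of order $mn+2$, establish the algebraic integrability of (1).*

To state the spectral relations, call
$$
q(w)=e^{\mu w}\prod_{l=1}^{d}\frac{\sigma(a_l-w)}{\sigma(a_l)\,\sigma(w)}\,e^{\zeta(a_l)w},\qquad \mu\in\mathbb C,\quad a_l\in\mathcal E\setminus0,
$$
a *Hermite function of degree $d$*. It is a Bloch function, that is, translation by a period multiplies it by a constant. Its expansion at $w=0$ is given by
$$
\log\bigl(\sigma(w)^dq(w)\bigr)=\mu w-\sum_{k\ge0}\frac{(-w)^{k+2}}{(k+2)!}\sum_{l}\wp^{(k)}(a_l). \tag{5}
$$
Let $\mathcal R$ be the algebra generated by all $H_{i,k}$. It contains $L$. A point of the spectral variety $\Sigma=\operatorname{Spec}\mathcal R$ turns each $Q_i(w)$ into a numerical series $q_i(w)$, and it is determined by these series.

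**Theorem 2.** *At every point of $\Sigma$, each $q_i$ is a Hermite function of degree $d$. Pairwise distinct Hermite functions $q_1,\dots,q_n$ of degree $d$, with parameters $\mu_i,a_{il}$, come from a point of $\Sigma$ if and only if*
$$
\mu_i=\mu_j,\qquad\sum_{l=1}^d\wp^{(k)}(a_{il})=\sum_{l=1}^d\wp^{(k)}(a_{jl})\qquad(0\le k\le mn-1) \tag{6}
$$
*for all $i,j$. Such points form a dense open subset of $\Sigma$. The quotient $\Sigma/S_n$ is birational to $\mathcal E\times\mathbb C^n$.*

The particle $x_0$ has an operator of the same kind, and this operator exists for complex $m$. Let $\pi$ run over the partitions of $\{1,\dots,n\}$ into singletons and pairs, and put
$$
\sum_ku^kB_k=\sum_\pi\prod_{\{a,b\}\in\pi}m\nu\,\wp(x_a-x_b)\prod_{\{a\}\in\pi}\bigl(\partial_a-mu-\nu\zeta(x_a-x_0)+\nu\zeta(x_a-x_0-w)\bigr),
$$
$$
Q_0(w)\psi=\frac{\sigma(w)^{\nu/m}}{(m+1)(2m+1)\cdots(nm+1)}\sum_k\partial_w^k\Bigl[\sigma(w)^{-\nu/m}B_k\,\psi(x_0+w,x)\Bigr].
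$$

**Theorem 3.** *Let $m\in\mathbb C\setminus\{0,-1,-\frac12,\dots,-\frac1n\}$. The Laurent coefficients of $Q_0(w)$ at $w=0$ are commuting integrals of (1). They satisfy exactly the same polynomial relations as the Laurent coefficients of the general Hermite function of degree $n$. Hence they generate the ring of functions on $\mathbb C\times\operatorname{Sym}^n(\mathcal E\setminus0)$, independently of $m$.*

For three particles the relations can be written out. Let $n=2$ and let $m$ be a positive integer, so that $N=2m+1$ and $d=\nu$. Define integrals $E$, $J$, $A$ of orders $2$, $3$, $2m+2$ by
$$
e^{-H_1w}Q_i(w)=w^{-\nu}\Bigl(1+\frac\nu4Ew^2+\frac{\nu}{6(2m-1)}Jw^3+\cdots\Bigr),\qquad A=H_{1,2\nu}-H_{2,2\nu}. \tag{7}
$$
Here $E=(NL+mP^2)/(\nu N^2)$.

**Corollary.** *There is a rational function $\kappa$ on $\Sigma$ such that*
$$
4J\kappa^3+(g_2-3E^2)\kappa^2+6EJ\kappa+J^2-4E^3+g_2E+g_3=0, \tag{8}
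$$
$$
A^2=s_0^2-\frac{s_1}{4\nu^2}\Bigl((12X^2-g_2-4N\kappa Y)s_1+8Y^2s_2\Bigr). \tag{9}
$$
*Here $X=\kappa^2+E$ and $Y=2\kappa^3+3E\kappa+J$, while $s_\nu=1$, $s_j=0$ for $j>\nu$, and*
$$
\frac{2(\nu^2-j^2)}{j+1}s_j=\Bigl(3(2j+1)X-\frac{N^2\kappa^2}{2j+1}\Bigr)s_{j+1}
+(j+2)\Bigl(6X^2-\frac{g_2}2+\frac{2N\kappa Y}{(2j+1)(2j+3)}\Bigr)s_{j+2}+\frac{(j+2)(j+3)}{2j+3}Y^2s_{j+3}. \tag{10}
$$
*For $m\ge2$ the function $D=4J\kappa+g_2-3E^2$ is an integral of order four, and*
$$
D(D+3E^2-g_2)^2+8J^2(2J^2+3ED+E^3-g_2E+2g_3)=0. \tag{11}
$$
*For $m=2$ relation (9) reads*
$$
\begin{aligned}36A^2={}&\tfrac5{256}D^3-\tfrac5{64}(111E^2-g_2)D^2-\tfrac1{16}(630E^4-195g_2E^2-54g_3E+g_2^2)D\\&+\tfrac{35}8EDJ^2-\tfrac59J^4-\tfrac12(445E^3-5g_2E+2g_3)J^2.\end{aligned} \tag{12}
$$

For $m=2$ the highest symbol of $-7200A$ is that of the operator $L_{13}-L_{23}$ of [4]. Thus (11) and (12) are spectral relations of the kind asked for there.

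We first explain where the formulae come from. The function $K$ is the known kernel function of the non-deformed problem [9]. Kernels of this type define Baxter's $Q$-operators [10]. Felder and Veselov took their iterated residues to obtain rational and trigonometric eigenfunctions [11], and integrals like those in (4) occur in their work on quasi-invariants [12]. The sum over $\pi$ is modelled on the integrals of Oshima and Sekiguchi [13], and difference operators of a related mixed type appear in [14].

The new step is to fix the total displacement $\sum t_j=w$ and take residues in all the other variables. The result is elliptic in $w$, and this forces the spectral relations.

Let $\mathcal C$ be the algebra of differential operators that commute with $L$ and have meromorphic coefficients, $\Lambda$-periodic in every variable.

**Lemma 1.** *The elements of $\mathcal C$ are regular wherever the potential of $L$ is regular, and their highest symbols are constant. The algebra $\mathcal C$ is commutative.*

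*Proof.* By [6, Proposition 3.1 and Lemma 3.2], an operator with meromorphic coefficients that commutes with a Schrödinger operator is regular where the potential is regular, and its highest symbol has no poles at all. A periodic symbol without poles is constant.

For commutativity we use Oshima's parity argument, as in [7]. Let $\theta$ be the anti-automorphism that fixes each $\partial_a$ and changes the signs of the arguments of all functions. It fixes $L$ and preserves constant highest symbols. For $M\in\mathcal C$, the operator $M-\theta M\in\mathcal C$ changes sign under $\theta$, so it is zero. Thus an anti-automorphism acts trivially on $\mathcal C$, and $\mathcal C$ is commutative. ∎

The next lemma treats $Q_0$ and $Q_i$ together. Take any complex $m\neq0$ and two groups of variables $x_1,\dots,x_r$ and $z_1,\dots,z_{r'}$. Write $\wp_{ab}=\wp(z_a-z_b)$ and
$$
h_x=-\sum_i\partial_{x_i}^2+2m\nu\sum_{i<j}\wp(x_i-x_j),\quad h_z=-m\sum_a\partial_{z_a}^2+\frac{2\nu}m\sum_{a<b}\wp_{ab},\quad U_x=2\nu\sum_{i,a}\wp(z_a-x_i).
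$$
Put $L_m^{r,r'}=h_x+h_z+U_x$. Define $K$ and $\rho$ by (2) with $r$ variables, and set
$$
W=\sum_j(y_j-x_j),\qquad\nabla_a=m\partial_{z_a}-u-\nu\rho(z_a),\qquad \mathcal B(u)=\sum_\pi\prod_{\{a,b\}\in\pi}\nu\wp_{ab}\prod_{\{a\}\in\pi}\nabla_a,
$$
where $\pi$ now runs over the partitions of $\{1,\dots,r'\}$ into singletons and pairs.

**Lemma 2.** *The operator $\mathcal K=e^{-uW}K\mathcal B(u)$ in the variables $z$ satisfies*
$$
(h_x-h_y)(\mathcal K)+[h_z,\mathcal K]+U_x\mathcal K-\mathcal KU_y=0, \tag{13}
$$
*where $h_x$ and $h_y$ act on its coefficients.*

*Proof.* Write the expansions of the elliptic function $\rho$ at its poles as
$$
\rho=\frac1{z-x_i}+\alpha_i+\alpha_i'(z-x_i)+\cdots,\qquad \rho=-\frac1{z-y_i}+\beta_i+\beta_i'(z-y_i)+\cdots,
$$
and let $\Delta=\sum_{i<j}(\wp(x_i-x_j)-\wp(y_i-y_j))$. Directly from (2), $\sum(\alpha_i'+\beta_i')=-2\Delta$. The residues of $\rho^2$ and of $\rho^3$ sum to zero, so $\sum(\alpha_i-\beta_i)=0$ and $\sum(\alpha_i^2-\beta_i^2)=2\Delta$.

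The function $G=e^{-uW}K$ has $\partial_{x_i}\log G=u+\nu\alpha_i$ and $\partial_{y_i}\log G=-u-\nu\beta_i$. Hence $(h_x-h_y)G=(-2\nu^2+2\nu+2m\nu)\Delta G=0$, and therefore
$$
\mathcal X:=G^{-1}\circ(h_x-h_y)\circ G=\sum_i\bigl(\partial_{y_i}^2-\partial_{x_i}^2-2(u+\nu\alpha_i)\partial_{x_i}-2(u+\nu\beta_i)\partial_{y_i}\bigr).
$$
Differentiating the partial fraction expansion of $\rho^2$ gives
$$
(\rho^2)'=\sum_i\bigl(\wp'(z-x_i)+\wp'(z-y_i)-2\alpha_i\wp(z-x_i)+2\beta_i\wp(z-y_i)\bigr).
$$
Consequently
$$
\mathcal X\rho=2u\rho'+\nu(\rho^2)'-m\sum_i\bigl(\wp'(z-x_i)+\wp'(z-y_i)\bigr). \tag{14}
$$

Divide (13) by $G$ and apply the Leibniz rule. Each resulting term alters one or two blocks of a partition $\pi$. Group the terms by the union $T$ of these blocks and by the partition of the remaining indices. We show that every group vanishes, omitting the unaltered factors. Note that $U_x-U_y=-2\nu\sum_a\rho'(z_a)$.

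For $T=\{a\}$ the sum is
$$
-\nu\mathcal X\rho+m\nu(2\rho'\partial_{z_a}+\rho'')-2\nu\rho'\nabla_a-2m\nu\sum_i\wp'(z_a-y_i),
$$
with $\rho=\rho(z_a)$. It is zero by (14).

For $T=\{a,b\}$ one pair contributes
$$
-2m\nu\bigl(\wp_{ab}'(\partial_{z_a}-\partial_{z_b})+\wp_{ab}''\bigr)-2\nu^2\wp_{ab}\bigl(\rho'(z_a)+\rho'(z_b)\bigr),
$$
and two singletons contribute
$$
2\nu\wp_{ab}'(\nabla_a-\nabla_b)+2m\nu\wp_{ab}''-2\nu^2\sum_i\bigl(\wp(z_a-x_i)\wp(z_b-x_i)-\wp(z_a-y_i)\wp(z_b-y_i)\bigr).
$$
The total is $-2\nu^2\sum_i(\chi(x_i)-\chi(y_i))$, where
$$
\chi(v)=\wp(z_a-v)\wp(z_b-v)+\wp_{ab}'\bigl(\zeta(z_a-v)-\zeta(z_b-v)\bigr)-\wp_{ab}\bigl(\wp(z_a-v)+\wp(z_b-v)\bigr).
$$
This elliptic function of $v$ has no poles. It is therefore constant, and the total is zero.

For $T=\{a,b,c\}$ a singleton and a pair contribute $-2\nu^2\sum_{\rm cyc}\wp_{bc}(\wp_{ab}'+\wp_{ac}')$, which is zero by the addition theorem. Two pairs contribute nothing. ∎

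Let $T_i^w$ denote the shift $x_i\mapsto x_i+w$.

**Lemma 3.** *For $i=0,\dots,n$ the operator $Q_i(w)$ commutes with $L$. It has the form $B(w)T_i^w$, where the coefficients of the differential operator $B(w)$ are elliptic in $w$ and in every $x_a$. They have poles only where $w$, $x_a-x_b$ or $x_i+w-x_b$ lies in $\Lambda$.*

*Proof.* The jets of exponentials span all jets. Hence (13) remains true when each $u^ke^{-uW}$ in $\mathcal K$ is replaced by $(-1)^kf^{(k)}(W)$, for an arbitrary function $f$. Take $f=(W-w)^{-1}$, with $x$, $z$ and $w$ generic. Apply the resulting kernel to an entire function $\psi(y,z)$, and integrate in $y$ over the torus
$$
|y_j-x_j|=\varepsilon\quad(j\ne i),\qquad|W-w|=\varepsilon.
$$
If $\nu$ is an integer or $r=1$, the integrand is holomorphic and single-valued near the torus. So the torus can be kept fixed when we differentiate in $x$, and $h_y$ can be moved onto $\psi$ by parts. By (13) we obtain an operator commuting with $L_m^{r,r'}$.

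The integration over $W$ replaces $u^k$ by $\partial_w^k$, standing on the left. For $(r,r')=(n,1)$ the result is $Q_i(w)$, up to a factor depending only on $w$. For $(r,r')=(1,n)$, with parameter $1/m$ and with $x_0$ as the first group, it is $Q_0(w)$ up to such a factor. In that case $L=mL^{1,n}_{1/m}$.

The position of the poles is visible from the formulae. To check periodicity, note that $\sigma(W)K^{1/\nu}$ and $\rho(z)-\zeta(W)$ are elliptic in each variable. This gives periodicity in the $x_a$ at fixed $w$. Now add a period to $w$, and let $\eta$ be the corresponding increment of $\zeta$. Then $\mathcal B(u)$ becomes $\mathcal B(u+\nu\eta)$. The function $K$ acquires a factor $c\,e^{-\nu\eta w}$, which replaces $\partial_w$ by $\partial_w-\nu\eta$ and then cancels against the factor acquired by $\sigma(w)^\nu$. The two shifts compensate each other. ∎

*Proof of Theorem 1.* Near $t=0$ we have $K=(t_1\cdots t_n)^{-\nu}(1+O(t))$ and $\rho(x_0)=O(t)$. The Taylor coefficients are polynomials in $g_2$, $g_3$ and the $\wp^{(l)}(x_a-x_b)$. A monomial in $t$ of total degree $k$ contributes a multiple of $w^{k+n-1}$ to the residue, and each derivative of $\psi$ in $y$ brings one factor $t_j$.

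Hence the expansion of $Q_i$ starts with $w^{-d}$, and $H_{i,k}$ is homogeneous of weight $k$. Here $\partial_a$, $\wp^{(l)}$, $g_2$, $g_3$ have weights $1$, $l+2$, $4$, $6$. By Lemmas 3 and 1, the $H_{i,k}$ lie in $\mathcal C$ and commute.

The terms of order $k$ in $H_{i,k}$ are found by replacing $K$, $\rho$, $\sigma(w)$ with $\prod t_j^{-\nu}$, $0$, $w$. For $w>0$ we may use
$$
t_i^{-\nu}e^{\xi_it_i}=\frac1{m!}\int_{-\infty}^{\xi_i}(\xi_i-s)^me^{st_i}ds.
$$
After taking the residues, the generating function of the highest symbols becomes
$$
\frac{w^\nu}{N!}\int_{-\infty}^{\xi_i}F(s)e^{sw}ds .
$$
Splitting the integral at $s=0$ gives (4) and $H_{i,0}=1$.

An element of $\mathcal C$ of order at most one has the form $aP+b$. Comparing symbols and weights, we get $H_1=mP/N$ and $H_2=(L+mP^2)/(2nN)$. In particular $L\in\mathcal R$.

Suppose that $\Gamma(t)\prod t_j^\nu$ is holomorphic at $t=0$. For $k\ge0$, the coefficient of $w^{-k-1}$ in $\operatorname{Res}_{t_j=0,\,j\ne i}\Gamma$ is the coefficient of $(t_1\cdots t_n)^{-1}$ in $(\sum t_j)^k\Gamma$. It does not depend on $i$. Hence $Q_i-Q_j=O(w^\nu)$, which means that $H_{i,k}=H_{j,k}$ for $k\le N$.

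By Newton's formulae, the symbols of $H_1,L,H_3,\dots,H_{n+1}$ generate the same algebra as
$$
p_k=\xi_0^k+m\sum_{j\ge1}\xi_j^k,\qquad 1\le k\le n+1.
$$
These polynomials are algebraically independent, because their Jacobian is a Vandermonde determinant up to a factor. Put $c_0=0$ and $c_i=1/i$. It remains to show that $M(\xi)=\sum_ac_a\int_0^{\xi_a}F_\xi(s)\,ds$ separates the points of a generic fibre of $p=(p_1,\dots,p_{n+1})$.

Consider an irreducible component of $\{(\xi,\xi'):p(\xi)=p(\xi')\}$ that dominates the first factor, and suppose that $M(\xi)=M(\xi')$ on it. Subtracting the same constant $c$ from all $\xi_a$ and $\xi_a'$ preserves the variety, and hence each of its components. So
$$
\sum_ac_a\int_c^{\xi_a}F_\xi=\sum_ac_a\int_c^{\xi'_a}F_{\xi'}\qquad\text{for all }c.
$$
Differentiation in $c$ gives $F_\xi=F_{\xi'}$. Thus $\xi_a'=\xi_{\pi(a)}$ for a fixed permutation $\pi$, and $\sum_a(c_a-c_{\pi^{-1}(a)})\int_0^{\xi_a}F_\xi=0$ identically in $\xi$. Setting one coordinate equal to $1$ and the others to $0$ yields $c_a=c_{\pi^{-1}(a)}$. So $\pi$ is the identity and the component is the diagonal. ∎

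**Lemma 4.** *Let $Q=Q_i$, $0\le i\le n$, and suppose that $Q(w)=w^{-\delta}(1+O(w))$. Any homomorphism to $\mathbb C$ from the algebra generated by the Laurent coefficients of $Q$ takes $Q(w)$ to a Hermite function of degree $\delta$.*

*Proof.* In the product $(\partial_w^kQ)(w)\,Q(-w)$ the shifts cancel. By Lemma 3 this product lies in $\mathcal C$ for $w\notin\Lambda$, and it is elliptic in $w$. By Lemma 1 it has no poles along $x_i+w-x_b\in\Lambda$. It is therefore a finite linear combination of $1,\wp(w),\wp'(w),\wp''(w),\dots$ with operator coefficients. Expansion at $w=0$ shows that these coefficients lie in the algebra of the statement.

So the image $q$ of $Q$ is a formal series for which every $V_k=q^{(k)}(w)q(-w)$ is the expansion of an elliptic function with poles only in $\Lambda$. Then $v=q'/q=V_1/V_0$ is elliptic. At a point outside $\Lambda$, the order of the pole of $(\partial_w+v)^k1=V_k/V_0$ is bounded independently of $k$.

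A pole of $v$ of order $l\ge2$ would give a pole of order $kl$. A simple pole with residue $c$ gives a pole of order $k$ with coefficient $c(c-1)\cdots(c-k+1)$. Hence all poles of $v$ outside $\Lambda$ are simple and have positive integer residues. The residue at $0$ is $-\delta$, so
$$
v=\mu+\sum_{l=1}^\delta\bigl(\zeta(w-a_l)-\zeta(w)+\zeta(a_l)\bigr).
$$
This is the logarithmic derivative of a Hermite function. ∎

The Hermite functions of degree $\delta$ form the irreducible affine variety $\mathcal H_\delta=\mathbb C\times\operatorname{Sym}^\delta(\mathcal E\setminus0)$. By (5), its coordinate ring is generated by the Laurent coefficients of $q$. Indeed, $1,\wp,\wp',\dots$ span the functions on $\mathcal E\setminus0$, and symmetric functions are generated by power sums.

The algebra in Lemma 4 is a countably generated commutative domain over $\mathbb C$, so its homomorphisms to $\mathbb C$ separate its elements. It is therefore a quotient of $\mathbb C[\mathcal H_\delta]$.

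*Proof of Theorem 3.* The weight count in the proof of Theorem 1 applies here too. It shows that $Q_0=w^{-n}(1+O(w))$ and that the highest symbols have the generating function
$$
e^{w\xi_0/m}\sum_{k=0}^n\frac{(m+1)\cdots(km+1)}{(m+1)\cdots(nm+1)}\,\epsilon_{n-k}\,w^{-k}.
$$
Here $\epsilon_k$ is the $k$-th elementary symmetric function of $\xi_1-\xi_0,\dots,\xi_n-\xi_0$. This series determines $\xi$ up to a permutation of $\xi_1,\dots,\xi_n$, so $n+1$ of its coefficients are algebraically independent.

By Lemmas 1, 3 and 4, the coefficients of $Q_0$ commute and generate a quotient of $\mathbb C[\mathcal H_n]$ of dimension $n+1$. Since $\mathcal H_n$ is irreducible of dimension $n+1$, the quotient map is an isomorphism. ∎

*Proof of Theorem 2.* By Lemma 4 and Theorem 1, $\Sigma$ is a closed irreducible subvariety of $(\mathcal H_d)^n$ of dimension at least $n+1$. It is $S_n$-invariant, because permuting the $x_i$ permutes the $Q_i$. By (5), the equations (6) say that $q_i-q_j=O(w^\nu)$, so they hold on $\Sigma$.

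Let $Z\subset(\mathcal H_d)^n$ be the variety of pairwise distinct solutions of (6). The set $\Sigma\cap Z$ is open in $\Sigma$, and it is non-empty because $H_{i,N+1}\ne H_{j,N+1}$ for $i\ne j$. We must prove that $Z\subset\Sigma$. Counting equations shows that every component of $Z$ has dimension at least
$$
n(d+1)-(n-1)N=n+1. \tag{15}
$$

Take a point of $Z$. A non-zero Bloch function has as many zeros as poles on $\mathcal E$. If $q_i$ and $q_j$ had the same multipliers, then $q_i-q_j$ would be a Bloch function with a zero and no poles. So the multipliers are distinct. The $q_i$ therefore span the kernel of an operator
$$
\mathcal D=\partial_w^n+b_1\partial_w^{n-1}+\dots+b_n
$$
with elliptic coefficients. This operator depends algebraically on the point of $Z$, and it determines the $q_i$ up to order.

Let $\tilde b_j$ be the coefficients of $\tilde{\mathcal D}=\sigma^{-\nu}\mathcal D\sigma^\nu$. If two operators have the same $b_1,\dots,b_{j-1}$, then the difference of their $\tilde b_j$ equals the difference of their $b_j$, and so is elliptic.

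The functions $\sigma^{-\nu}(q_i-q_j)$ span an $(n-1)$-dimensional space $V$ of germs holomorphic at $0$. Let $k_1<\dots<k_{n-1}$ be the orders of vanishing that occur in $V$. The function $\sigma^{-\nu}q_1$ has a pole of order $N+1$. Hence the Wronskian $\Omega$ of the $q_i$ has order $-1+\sum_j(k_j-j+1)$ at $0$. As $\Omega$ is a Bloch function with no other poles, this order is $-1$ or $0$.

Write $\tilde{\mathcal D}=(\partial_w-\varphi)\mathcal D_0$, where $\mathcal D_0$ is the monic annihilator of $V$. The function $\varphi$ is a logarithmic derivative, so its poles are simple.

*Case I: the order is $-1$.* Then $\Omega$ has a single zero $w_0\ne0$, and this zero is simple. The operator $\mathcal D_0$ is regular at $0$, so the $\tilde b_j$ have at most simple poles there. At $w_0$ write $b_j=v_j(w-w_0)^{-1}+c_j+\cdots$, where $v_1=-1$, and put $v_{n+1}=0$. The first two Taylor coefficients of $(w-w_0)\mathcal Dq=0$ give
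$$
\sum_jv_jq^{(n-j)}(w_0)=0,\qquad\sum_j(c_j+v_{j+1})q^{(n-j)}(w_0)=0.
$$
The $(n-1)$-jets of the solutions at $w_0$ span a hyperplane, since the zero of $\Omega$ is simple. Hence $c_j+v_{j+1}=\lambda v_j$ for all $j$, with $\lambda=-c_1-v_2$.

It follows that $(w_0,c_1,v_2,\dots,v_n)$ determines all $v_j$ and $c_j$, and hence determines $\mathcal D$. Indeed, for two operators with the same data, the first non-zero coefficient of their difference would be an elliptic function with at most one simple pole and with a zero at $w_0$. This is impossible. Thus the locus of Case I maps to $\mathcal E\times\mathbb C^n$, and the fibres are $S_n$-orbits.

*Case II: the order is $0$.* Then $\Omega$ has no zeros, $k_{n-1}=n-1$, and $\mathcal D_0$ has at most simple poles at $0$. So $w^2\tilde b_j=u_j+v_jw+c_jw^2+\cdots$, with $u_1=0$ and $v_1=n\nu$. Put $u_{n+1}=0$. For $f\in V$ we obtain as before
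$$
\sum_ju_jf^{(n-j)}(0)=0,\qquad\sum_j(v_j+u_{j+1})f^{(n-j)}(0)=0.
$$
Taking $f$ of order $n-1$ gives $u_2=-n\nu\ne0$. The $(n-1)$-jets of $V$ form a hyperplane, so $u_{j+1}=\lambda u_j-v_j$ for some $\lambda$ and all $j$.

Consider the affine space of all monic operators $\mathcal D$ with elliptic coefficients, regular outside $\Lambda$, for which $w^2\tilde{\mathcal D}$ is regular at $0$. An elliptic function whose only pole is at most double has zero residue, and it is determined by its coefficients at $w^{-2}$ and $w^0$. Hence on this space the $u_i,c_i$ determine $\mathcal D$, and $v_j$ is an affine function of the $u_i,c_i$ with $i<j$.

For fixed $c_1,\dots,c_n$, induction now shows that $u_{j+1}$ is a polynomial in $\lambda$ of degree exactly $j-1$. The equation $u_{n+1}=0$ leaves finitely many $\lambda$. So the locus of Case II has dimension at most $n$.

By (15), Case I is dense in $Z$. Every component of $Z$ therefore has dimension $n+1$ and dominates $\mathcal E\times\mathbb C^n$. Since the fibres are orbits, $S_n$ permutes the components transitively. The set $\Sigma\cap Z$ is an $S_n$-invariant component, so it is all of $Z$. The birational description of $\Sigma/S_n$ follows as well. ∎

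*Proof of the Corollary.* It suffices to work in Case I. Put $X=\wp(w_0)$, $Y=\wp'(w_0)$ and
$$
\phi=\frac{\wp'(w)+Y}{2(\wp(w)-X)}=-\frac1w-Xw+\frac Y2w^2+\Bigl(\frac{g_2}{10}-X^2\Bigr)w^3+\cdots.
$$
The functions $e^{-\mu w}q_i=w^{-\nu}(1+O(w^2))$ satisfy an equation of the form
$$
q''-(\phi+\kappa)q'+(\lambda\phi+\lambda'-\nu^2\wp)q=0,
$$
and this defines $\kappa$. Regularity of the solutions at $w_0$ gives $q'(w_0)=\lambda q(w_0)$ and $\lambda'=\nu^2X+\kappa\lambda-\lambda^2$. Substituting the series (7) gives successively
$$
\lambda=\nu\kappa,\qquad E=X-\kappa^2,\qquad J=\kappa^3-3\kappa X+Y.
$$
Now (8) is the equation $Y^2=4X^3-g_2X-g_3$. For $m\ge2$ the next step shows that the coefficient of $w^4$ in the bracket in (7) is
$$
\frac\nu8\Bigl(\frac{J\kappa}{2m-1}+\frac{m+2}4E^2-\frac{g_2}{20}\Bigr).
$$
So $D\in\mathcal R$, and (11) is (8) multiplied by $16J^2$.

For (9) we use Hermite's method of products of solutions. Put $z=\wp(w)-X$ and $f_i=e^{-(\mu+\nu\kappa)w}q_i$. Then
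$$
f_i''=(\phi-N\kappa)f_i'+\nu^2zf_i,\qquad f_i'(w_0)=0,\qquad f_1f_2'-f_1'f_2=-2\nu A\Phi,
$$
where $\Phi=w^{-1}+\cdots$ and $\Phi'=(\phi-N\kappa)\Phi$. The functions
$$
S=-\frac{(f_1f_2)'}{2\nu\Phi}=w^{-2\nu}+\cdots,\qquad a_+=\frac{zf_1f_2}{\Phi},\qquad a_-=\frac{f_1'f_2'}{\nu^2\Phi}
$$
are elliptic and have poles only in $\Lambda$. They satisfy
$$
S'=-\nu(a_++a_-),\qquad a_\pm'=\Bigl(\frac{\wp'\mp Y}{2z}\pm N\kappa\Bigr)a_\pm-2\nu zS,\qquad A^2=S^2-\frac{a_+a_-}{z}.
$$

The linear system here has two more independent solutions, obtained in the same way from $f_1^2$ and $f_2^2$. Their multipliers are non-trivial, so the elliptic solution is unique up to a factor. The system is invariant under $w\mapsto-w$, $a_\pm\mapsto-a_\mp$. Hence $S$ and $\tau=\nu(a_--a_+)$ are even, and we may write $S=\sum s_jz^j$ and $\tau=\sum\tau_jz^j$, with $s_\nu=1$.

Put $\Pi=\wp'^2=4z^3+12Xz^2+(12X^2-g_2)z+Y^2$. The equations become
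$$
2z\tau_z-\tau=(2N\kappa z-Y)S_z,\qquad 2z\Pi S_{zz}+(z\Pi_z-\Pi)S_z=(2N\kappa z-Y)\tau+8\nu^2z^2S,
$$
$$
A^2=S^2-\frac{\Pi S_z^2-\tau^2}{4\nu^2z}.
$$
The first gives $(2j-1)\tau_j=2N\kappa js_j-(j+1)Ys_{j+1}$. The coefficient of $z^{j+2}$ in the second then gives (10). The third, at $z=0$, gives (9).

For $m=2$, relations (10) and (8) yield
$$
S=\wp^3+\tfrac32E\wp^2+\bigl(\tfrac32E^2-\tfrac14g_2+\tfrac1{16}D\bigr)\wp+\tfrac{15}8E^3-\tfrac12g_2E-\tfrac14g_3+\tfrac5{32}ED-\tfrac5{36}J^2.
$$
Substituting this in (9) and reducing by (8) gives (12). ∎

**Remark 1.** The method also covers the non-deformed $n$-particle problem with any positive integer coupling $m$. Omit $x_0$, the first-order factor in (3) and the factor $\xi_0-s$ in $F$. Put $N=mn$, keep $d=N-m$, and use Lemma 2 with $r'=0$. Then Theorem 1 holds with $H_1,L,H_3,\dots,H_n$ and an additional integral of order $mn+1$. Theorem 2 holds with $0\le k\le mn-2$ and with $\Sigma/S_n$ birational to $\mathbb C^n$.

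The only change in the proof is a simplification. The bound (15) becomes $n$, the Wronskian has no zeros, and the $\tilde b_j$ have at most simple poles at $0$. Their $n$ constant terms therefore determine $\mathcal D$. For two particles one recovers the equations of the Lamé curve used in [15]. A different description of the non-deformed spectrum is given by the Bethe ansatz of [16].

**Remark 2.** Theorems 1 and 2 require $m$ to be a positive integer. For integers $m\le-2$ only Theorem 3 applies. We do not claim that $\mathcal R$ is the whole centralizer $\mathcal C$.
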